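\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\OS}{\mathcal{OS}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title[Normal operators and the lifting property]{Matricial ranges of normal operators, the lifting property, and unital contractive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a normal operator whose closed numerical range $K$ has nonempty interior. We determine when the operator system generated by $N$ has the lifting property, that is, when the Smith--Ward problem has a positive answer for the matricial range of $N$. This happens in exactly three cases: the extreme points of $K$ form a subset of a conic with at most four boundary points; $K$ is bounded by the oval of a nonsingular cubic; or $K$ is projectively equivalent to the epigraph of an operator convex function. No regularity of $K$ is assumed. Next, we compute for every $N$ the least $k$ such that all unital $k$-positive maps on this operator system are completely positive. Finally, we find all $N$ for which every unital contractive map is completely positive. For a normal matrix, $K$ must be a triangle or a parallelogram, which answers a question of Dey, Dhang and Mukherjee. We close with an application to unitary dilations under two-sided constraints.
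\end{abstract}

\maketitle

\section{Introduction}

Write $\cB(\mathcal H)$ for the bounded operators on a complex Hilbert space $\mathcal H$, and $\M_n$ for the $n\times n$ matrices. An operator $T$ generates the operator system $\OS(T)=\operatorname{span}\{I,T,T^*\}$. Following Arveson \cite{Arv72}, its $n$th \emph{matricial range} is
\[
W_n(T)=\{\varphi(T):\ \varphi:\OS(T)\to\M_n \text{ is unital and completely positive (UCP)}\}.
\]
This set has a concrete description whenever complete positivity follows from a weaker condition, such as positivity, contractivity, or $k$-positivity for a fixed $k$. Positivity suffices for the $2\times2$ Jordan block \cite{Ando,Arv72}, for all $2\times 2$ and all reducible $3\times3$ matrices \cite{CL01}, and for some further matrices \cite{LP}.

For a normal operator $N$, everything depends on the convex set $K=\overline{W(N)}$. Positivity suffices only when $K$ is a simplex \cite{ALPP}. Building on \cite{CL00}, Dey, Dhang and Mukherjee \cite{DDM} showed that contractivity suffices when $K$ is a parallelogram, and they asked whether it suffices for every normal $4\times4$ matrix. For quadrilaterals $2$-positivity is enough \cite{DN,FMMS}. Netzer \cite{Net} recently proved that no finite order of positivity is enough for a polygon with five or more vertices.

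The lifting property is weaker than the sufficiency of any finite order of positivity. It governs the problem of Smith and Ward \cite{SW}, which asks whether a single compact perturbation of an operator can realize all its essential matricial ranges; see Kavruk \cite{Kav}. The problem stayed open until 2026, when Scherer \cite{Sch} found a three-dimensional operator system in $\M_4(C^*_r(\mathbb F_2))$ without the lifting property. Harris \cite{Har} then produced many more. These examples inherit the failure from a $C^*$-algebra in which they are hyperrigid. That mechanism is not available for normal operators, since separable commutative $C^*$-algebras have the lifting property.

This article settles the questions about contractivity, $k$-positivity and lifting for all normal operators. Suppose that $K$ has interior, and let $E$ be its set of extreme points. We say that $K$ is of
\begin{itemize}
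\item \emph{conic type} if $E$ lies on an ellipse, a parabola or a branch of a hyperbola, and has at most four boundary points relative to that curve;
\item \emph{cubic type} if $\partial K$ is the oval of a nonsingular real cubic curve;
\item \emph{L\"owner type} if the cone over $K$ is linearly isomorphic to the closure of
\[
\{\lambda(1,t,s):\ \lambda\ge0,\ |t|<1,\ s\ge f(t)\}
\]
for some operator convex function $f$ on $(-1,1)$.
\end{itemize}
Our main result, Theorem \ref{main}, states that \emph{$\OS(N)$ has the lifting property if and only if $K$ is of one of these three types}. Thus the lifting property forces the boundary of the numerical range to be piecewise analytic, and it already fails for a $5\times5$ diagonal matrix. The least order of positivity that implies complete positivity is $1$ for triangles, $2$ for the other sets of conic type, and $3$ for cubic type. For L\"owner type it is finite exactly when $f$ is rational (Corollary \ref{order}). Contractivity suffices exactly when $K$ is of conic type for an ellipse or a parabola and its disjoint edges are parallel (Theorem \ref{contractive}).

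Most of the work goes into showing that there is no fourth type. We derive from the lifting property an inequality on the number of points at which two extremal positive pencils can touch $\partial K$. We then dilate pencils one row at a time until either the inequality fails or the shape of $K$ is determined. Several ingredients have earlier sources. The use of a residually finite nonamenable group goes back to Wassermann \cite{Was}, and dilation by one row is modelled on Evert--Helton \cite{EH}. The inequality imitates the Euler form of quiver theory. The pencils that appear for L\"owner type are the divided difference matrices of Kraus \cite{Kra}, and the sufficiency proof for that type resembles the rank one argument of \cite{LP}. The cubic case is analogous to Agler's theorem on the annulus \cite{Agl}; scalar extreme rays on curves of genus one are studied in \cite{BBS}.

Section \ref{prelim} fixes the terminology, and Section \ref{three} treats the three types. The inequality is proved in Section \ref{obstruction} and the dilation step in Section \ref{dilation}. Section \ref{classification} combines them into the classification. Section \ref{sec-contractive} deals with contractive maps, and Section \ref{remarks} contains examples and applications.

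\section{Preliminaries}\label{prelim}

Fix a normal operator $N$, with $K\subset\R^2$ and $E$ as above. If $K$ has no interior, then $\OS(N)$ is $\C$ or $\C^2$ and all our questions have positive answers. So we assume throughout that $K$ has interior. We identify $\cS=\OS(N)$ with the affine functions in $C(K)$, and these with the linear forms on the cone over $K$ in $\R^3$. Curves are completed projectively. The set $E$ is closed, and an \emph{edge} is a maximal line segment in $\partial K$. Let $\nu(N)\le\infty$ be the least $k$ such that every unital $k$-positive map from $\cS$ to any $\cB(\mathcal H)$ is completely positive.

\begin{defn}
A \emph{pencil} is an affine function on $\R^2$ with matrix or operator values, and a \emph{column} is a pencil with values in some $\C^m$. A pencil is \emph{positive} if it is positive semidefinite on $K$, or equivalently on $E$. A positive matrix pencil $A$ is \emph{pure} if it is invertible in the interior of $K$ and $0\le A'\le A$ implies $A'\in\R A$. The \emph{contacts} of $A$ are the points of $E$ at which $A$ is singular.
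\end{defn}

The positive pencils of size $m$ form the cone $\M_m(\cS)_+$. A vector annihilated by such a pencil at an interior point is annihilated everywhere. Hence the extreme rays of this cone are spanned by the pencils $V^*AV$ with $A$ pure and $V$ surjective.

\begin{lem}\label{separation}
Let $\mathcal F$ be a closed set of positive pencils of size $k$ which is stable under $B\mapsto V^*BV$ for $V\in\M_k$ and contains $h\oplus0$ for all $h\in\cS_+$. The following are equivalent.
\begin{enumerate}
\item Every unital self-adjoint map $\varphi$ on $\cS$ with $\varphi_k(B)\ge0$ for all $B\in\mathcal F$ is completely positive.
\item Every pure pencil has size at most $k$ and, padded with zeros, lies in $\mathcal F$.
\end{enumerate}
In particular, $\nu(N)$ is the supremum of the sizes of the pure pencils.
\end{lem}

\begin{proof}
Decomposition into extreme rays gives (2)$\Rightarrow$(1). Suppose that a pure pencil $A$ violates (2), and pad it to a size $m\ge k$. The pencils $V^*BV$ of size $m$ with $B\in\mathcal F$ form a closed set, since $V$ may be taken to be a coisometry. The convex cone they generate is therefore closed, and it omits $A$. A separating functional $F$ defines a positive map $\varphi(h)=[F(hE_{ij})]\in\M_m$. The quadratic form of $\varphi_k(B)$ takes the values $F(V^*BV)$. So $\varphi_k(\mathcal F)\ge0$, while $\varphi_m(A)\not\ge0$. Adding a small multiple of a state and conjugating makes $\varphi$ unital.
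\end{proof}

A \emph{circumscribed conic} is a nonsingular real conic which has $K$ on its convex side. It is the zero set of the determinant of a positive pencil
\[
A=\begin{pmatrix}\ell&\sigma\\ \sigma&\ell'\end{pmatrix}
\]
with real, linearly independent entries, and we use the same name for this pencil. The conic is parametrized by $(\ell:\sigma:\ell')=(t^2:t:1)$, with kernel vector $v=(1,-t)$. As $\beta$ runs over the columns and $A'$ over the pencils of size $2$,
\begin{equation}\label{conicpoly}
v^*\beta\ \text{ and }\ v^*A'v\ \text{ run over all polynomials of degree at most $3$ and $4$, respectively.}
\end{equation}
Moreover, $v^*\beta\equiv0$ only if $\beta$ is a combination of the columns of $A$.

\begin{lem}\label{conics}
A circumscribed conic with at least four contacts is pure. Only countably many circumscribed conics have five or more contacts.
\end{lem}

\begin{proof}
Let $0\le A'\le A$. The columns of $A'$ give cubic polynomials with four zeros, so $A'=AM$ for a constant matrix $M$. Normalize $A=I$ at an interior point. Then $M$ is Hermitian and commutes with all values of $A$, so it is scalar.

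Five points $p\in\R^3$ on a nonsingular conic give linearly independent tensors $p\otimes p$. Hence a conic with five contacts either contains $E$ or defines a facet of the cone generated by $\{p\otimes p:p\in E\}$ in $\operatorname{Sym}^2\R^3$. A convex cone has only countably many facets.
\end{proof}

The system $\cS$ has the \emph{lifting property} if every UCP map from $\cS$ into a quotient of a unital $C^*$-algebra has a UCP lift. We shall use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item If $\cS$ has the lifting property, then $\cS\otimes_{\min}\cB(\mathcal H)=\cS\otimes_{\max}\cB(\mathcal H)$ \cite[\S8]{KPTT}.
\item If $\nu(N)<\infty$, then $\cS$ has the lifting property \textup{(\cite{RS}; see also \cite[Lemma 9.10]{Kav})}.
\item UCP maps defined on $C(K)$ have UCP lifts \cite{CE}, and point-norm limits of liftable UCP maps on $\cS$ are liftable \cite{Arv77}.
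\item If $\cS$ fails the lifting property, then some UCP map from $\cS$ into the Calkin algebra has no UCP lift \cite[Proposition 7.4]{Kav}.
\end{enumerate}
\end{thm}

\section{Normal operators of conic, cubic and L\"owner type}\label{three}

In this section we show that each of the three types has the lifting property. For L\"owner type we may subtract an affine function from $f$. By \cite{BS,Kra} we then have
\begin{equation}\label{kraus}
f(t)=\int_{[-1,1]}\frac{t^2}{1-\lambda t}\,d\mu(\lambda)
\end{equation}
for a finite positive measure $\mu$. Triangles correspond to $\mu=0$.

\begin{thm}\label{sufficiency}
\begin{enumerate}
\item If $K$ is of cubic type, then $\nu(N)\le3$.
\item Let $K$ be of conic type and not a triangle, and let $p_1,\dots,p_4\in E$ be distinct points which include the relative boundary of $E$. Then $\nu(N)=2$, and every pure pencil of size $2$ is singular at $p_1,\dots,p_4$.
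\item If $K$ is of L\"owner type, then $\nu(N)=1+|\supp\mu|$.
\end{enumerate}
In all three cases $\cS$ has the lifting property.
\end{thm}

The first two parts use holomorphic vector bundles on the complex conic or cubic $C$ containing $E$. Let $\jmath$ be complex conjugation on $C$. For a bundle $V$ of rank $r$ and degree $d$, put $V^\dagger=(\overline{\jmath^*V})^*\otimes\mathcal O_C(1)$. This bundle has degree $r\deg C-d$. Taking adjoints is an antilinear involution of $\Hom(V,V^\dagger)$, and we call its fixed points \emph{Hermitian forms} on $V$. Since the sections of $\mathcal O_C(1)$ are the linear forms, a Hermitian form induces a pencil on any space of sections of $V$.

\begin{lem}\label{bundle}
Let $K$ be of conic or cubic type, and let $A$ be a pure pencil of size $m$. Then $A$ is induced by a generically nondegenerate Hermitian form $a$ on a bundle $V$, on an $m$-dimensional space of sections which generically spans $V$. These can be chosen so that:
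\begin{enumerate}
\item $a\ge0$ on $E$, and $a>0$ on the relative interior of $E$;
\item every Hermitian form on $V$ which annihilates $\ker a(p)$ at each relative boundary point $p$ of $E$ is a multiple of $a$.
\end{enumerate}
\end{lem}

\begin{proof}
The pencil $A$ descends to a form $a$ on $\mathcal O_C^m/\ker A$, and $\C^m$ injects into the sections of this bundle. Near a point of a closed arc of $E$, Rellich's theorem gives a holomorphic frame in which $a=\operatorname{diag}(\pm t^{n_j})$. At the finitely many such points where some $n_j\geq2$, enlarge the bundle by dividing the $j$th frame vector by $t^{\lfloor n_j/2\rfloor}$. Call the result $V$.

At an interior point of an arc all $n_j$ were even, so (1) holds. At an endpoint we now have $a=\operatorname{diag}(1,\dots,1,t,\dots,t)$, with $t\ge0$ on the arc. Consequently a form $a'$ as in (2) satisfies $\pm a'\le ca$ on $E$ for some $c$. Purity of $A$ gives $a'\in\R a$.
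\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sufficiency}}]
For (1) and (2), let $A$, $V$ and $a$ be as in Lemma \ref{bundle}, with $V$ of rank $r$ and degree $d$. In these cases the lifting property follows from Theorem \ref{known}(2).

(1) Here $\Hom(V,V^\dagger)$ is one-dimensional, so $V$ has only scalar endomorphisms. The Riemann--Roch theorem gives $1\ge r(3r-2d)$, and $3r-2d\ge0$ because $\det a\ne0$. By Atiyah \cite{Ati}, a bundle on an elliptic curve with only scalar endomorphisms has coprime rank and degree, and $h^0(V)=d$ if $d>0$. Hence $(r,d)$ is $(1,1)$ or $(2,3)$, and $m\le h^0(V)\le3$.

(2) Put $k_i=\dim\ker a(p_i)$. The section $\det a$ has $2r-2d=\sum k_i+u$ zeros, where $u\ge0$. The Hermitian forms on $V$ form a real space of dimension at least $r^2+r(2r-2d)$, and annihilating $\ker a(p_i)$ imposes $2k_ir-k_i^2$ conditions. Therefore
\[
1\ \ge\ ru+\sum_{i=1}^4\Big(k_i-\frac r2\Big)^2 .
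\]
If $r=1$, then $d\le1$, so $m\le2$, and $A$ has rank at most one on $C$.

If $r\ge2$, then $u=0$. Since $V$ is generically spanned, it is a sum of line bundles of nonnegative degree on $C\cong\mathbb P^1$, so $n:=h^0(V)=r+d$. The form $a$ induces a positive pencil $\widetilde A$ on $H^0(V)$ which dilates $A$ and is invertible in the interior of $K$. It satisfies
\[
\sum_i\operatorname{rank}\widetilde A(p_i)\le 4r-\sum_i k_i=2n .
\]
Label the $p_i$ cyclically and scale them in $\R^3$ so that $p_1+p_3=p_2+p_4$. After a congruence, $\widetilde A(p_1)+\widetilde A(p_3)=I=\widetilde A(p_2)+\widetilde A(p_4)$. The rank bound forces all four matrices to be projections. By the two projections theorem \cite{Hal}, $\widetilde A$ is a direct sum of irreducible blocks of size at most $2$, and the blocks of size $2$ are singular at every $p_i$. Being pure, $A$ has the form $W^*BW$ for a single block $B$, which proves the assertion about pure pencils. Finally, $C$ itself is pure by Lemma \ref{conics}, so $\nu(N)=2$.

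(3) Let $w,t,s\in\cS$ be the coordinates of $\R^3$, and let $\varphi$ be a unital positive map from $\cS$ into a $C^*$-algebra $\mathcal A$. After an arbitrarily small perturbation towards evaluation at an interior point, $\varphi(w\pm t)$ are invertible. Put
\[
X=\varphi(w),\qquad Y=X^{-1/2}\varphi(t)X^{-1/2},\qquad Z=X^{-1/2}\varphi(s)X^{-1/2},
\]
so that $\|Y\|<1$. Regard $C(K)$ as the continuous positively homogeneous functions on the cone. If $Z\ge f(Y)$, then
\begin{equation}\label{extension}
h\longmapsto X^{1/2}\big(h(1,Y,f(Y))+h(0,0,1)\,(Z-f(Y))\big)X^{1/2}
\end{equation}
is a positive, hence completely positive, extension $C(K)\to\mathcal A$ of $\varphi$.

Suppose that $\mu=\sum_{j=1}^n\mu_j\delta_{\lambda_j}$, and let $b=(\sqrt{\mu_j})_j$. The pencil
\[
\begin{pmatrix}s&tb^*\\ tb&\operatorname{diag}(w-\lambda_jt)\end{pmatrix}
\]
is positive. Taking a Schur complement, we see that $(n+1)$-positivity of $\varphi$ implies $Z\ge f(Y)$. Thus $\nu(N)\le n+1$.

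For general $\mu$, partition $[-1,1]$ finely and move the mass of each piece to its barycentre. The integrand in \eqref{kraus} is convex in $\lambda$, so this approximates $f$ from below, locally uniformly. Hence $Z\ge f(Y)$ whenever $\varphi$ is completely positive. The lifting property now follows from \eqref{extension} and Theorem \ref{known}(3).

For the lower bound, take distinct $t_1,\dots,t_m\in(-1,1)$. Let $L_{ij}$ be the secant of $f$ at $t_i,t_j$, or the tangent if $i=j$. The pencil with entries
\[
A_{ij}=s-L_{ij}(t)=s-f(t)+\int\frac{(t-t_i)(t-t_j)}{(1-\lambda t_i)(1-\lambda t_j)(1-\lambda t)}\,d\mu(\lambda)
\]
is positive. If $0\le A'\le A$, then $A'_{ij}$ vanishes at the points of the graph over $t_i$ and $t_j$, and $A'_{ii}\geq0$. So $A'_{ij}=c_{ij}A_{ij}$. Evaluation at $(0,0,1)$ places $[c_{ij}]$ between $0$ and the all-ones matrix, so the $c_{ij}$ are equal. Thus $A$ spans an extreme ray. At $(t,s)=(0,1)$ it is the Gram matrix of the vectors $(1,t_i/(1-\lambda t_i))\in\C\oplus L^2(\mu)$. As the $t_i$ vary, these vectors span a dense subspace, whence $\nu(N)\ge1+|\supp\mu|$.
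\end{proof}

\section{An obstruction to the lifting property}\label{obstruction}

In this section we show that the lifting property limits the number of contacts of pure pencils. We first explain how contacts are counted.

Let $A$ be a positive pencil of size $m$ which is invertible in the interior of $K$ and has finitely many contacts. Put $k_p=k_p(A)=\dim\ker A(p)$. For a contact $p$, let $\iota_p$ be the inclusion of $\ker A(p)$ in $\C^m$. For $e$ near $p$, let $R_p(e)$ be the inverse of the compression of $A(e)$ to $(\ker A(p))^\perp$, extended by zero. Define
\[
v_p=(I-R_pA)\iota_p,\qquad s_p=v_p^*Av_p .
\]
Thus $s_p$ is a Schur complement, and
\begin{equation}\label{schur}
Av_p=\iota_ps_p,\qquad AR_p=I-\iota_pv_p^*,\qquad A^{-1}=R_p+v_ps_p^{-1}v_p^* .
\end{equation}
We call $A$ \emph{transversal} at $p$ if $s_p(e)\ge c|e-p|I$ for some $c>0$ and all $e\in E$ near $p$. An equivalent condition is $\det A(e)\ge c|e-p|^{k_p}$.

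If $k_p=1$, then $ds_p(p)=\iota_p^*(dA)\iota_p\ne0$, and we choose analytic coordinates $(t,s_p)$ centred at $p$. For $r\ge2$, such a contact has \emph{order at least $r$} if $s_p(e_n)=o(|e_n-p|^{2r-2})$ along some sequence $e_n\to p$ in $E\setminus\{p\}$. Every contact has order at least $1$. A \emph{marking} assigns to each contact an integer $r_p\ge1$ such that $p$ has order at least $r_p$. In particular, $r_p=1$ if $k_p>1$ or if $A$ is transversal at $p$.

For $F$ analytic near $p$, let $[F]_j$ be the list of the first $j$ Taylor coefficients of $F$ along the arc $s_p=0$. Here $[F]_1=F(p)$, which makes sense for every $k_p$. Evaluating at $p$ or along $(e_n)$ shows that
\begin{equation}\label{jet}
\|F\|^2\le c\|s_p\|+\delta^2t^{2r_p-2}\ \text{ on $E$ near $p$}\quad\Longrightarrow\quad\|[F]_{r_p}\|\le\delta .
\end{equation}

\begin{defn}
For a marked pencil $A$, put $\tau(A)=\sum_pk_pr_p$. Define linear maps on columns and on pencils by
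\[
J\beta=\big([v_p^*\beta]_{r_p}\big)_p\in\C^{\tau(A)},\qquad QA'=\big([v_p^*A'v_p]_{2r_p-1}\big)_p .
\]
We call $A$ \emph{admissible} if it is pure and both $J$ and $Q$ are surjective. Two admissible pencils $A,B$ are \emph{compatible} if they share at most three contacts and both are transversal at each shared contact. If their sizes are $m$ and $n$, we set
\[
\chi(A,B)=n\tau(A)+m\tau(B)-3mn-\sum_pk_p(A)k_p(B).
\]
\end{defn}

For example, a nonzero positive affine function vanishing on an edge is admissible with $\tau=2$. By \eqref{conicpoly}, a pure circumscribed conic is admissible whenever $\sum r_p\le4$ and $\sum(2r_p-1)\le5$. In particular, a circumscribed conic with exactly four contacts is admissible with $\tau=4$.

\begin{thm}\label{euler}
Suppose that $\cS$ has the lifting property.
\begin{enumerate}
\item Any two compatible pencils satisfy $\chi\le1$.
\item There are no pairwise compatible pencils $A_0,A_1,A_2$ with $\chi(A_0,A_1)\ge1$, $\chi(A_0,A_2)\ge1$ and $\chi(A_1,A_2)\ge0$.
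\end{enumerate}
\end{thm}

The proof rests on two lemmas, both of which assume the lifting property. The group $G=\mathbb Z_2*\mathbb Z_3$ is residually finite and not amenable. Let $\lambda$ and $\rho$ be its left and right regular representations on $\mathcal L=\ell^2(G)$. Let $\mathbf A$ be a positive pencil with values in $\M_m(C^*(G))$. A \emph{splitting} of $\mathbf A$ is a positive linear map $\Phi$ from $\ell^\infty(G)$ to the pencils with values in $\M_m(\cB(\mathcal L))$, such that
\[
\Phi(1)=\lambda(\mathbf A),\qquad\Phi(\rho_g\xi\rho_g^*)=\rho_g\Phi(\xi)\rho_g^*\quad(g\in G).
\]

\begin{lem}\label{splitting}
Every such $\mathbf A$ has a splitting.
\end{lem}

\begin{proof}
Let $\pi$ be the direct sum of the regular representations of the finite groups $G/G_n$, where the normal subgroups $G_n$ decrease to $\{1\}$. There is a UCP map $\Theta:\cB(\mathcal H_\pi)\to\lambda(G)''$ with $\Theta\circ\pi=\lambda$. To obtain it, compress to the diagonal blocks, pass to the tracial ultraproduct, and take the conditional expectation onto the copy of $\lambda(G)''$.

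By Theorem \ref{known}(1), $\pi(\mathbf A)$ is positive in the maximal tensor product. Applying $\mathrm{id}\otimes\Theta$, we find that $\lambda(\mathbf A)$ is positive in $\M_m(\cS\otimes_{\max}\lambda(G)'')$. Thus for each $\delta>0$ we have $\lambda(\mathbf A)+\delta I=V^*(B\otimes I)V$, with $B$ a positive matrix pencil and $V$ a matrix over $\lambda(G)''$. Let $\Phi$ be a point-weak$^*$ cluster point of the maps $\xi\mapsto V^*(B\otimes\xi)V$ as $\delta\to0$.
\end{proof}

\begin{lem}\label{deformation}
Let $L$ be a direct sum of pairwise compatible pencils, with the combined marking, and let $v_p,R_p,s_p$ refer to $L$. Let $\beta$ be a Hermitian pencil of the same size over $C^*(G)$, with zero diagonal blocks, such that $v_p^*\beta v_p$ vanishes at each shared contact $p$. Then $L\otimes1$ has a splitting $\Phi$ with the following property. For every $0\le\xi\le1$ there is a Hermitian operator pencil $\eta$ such that
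\begin{equation}\label{first}
[\Phi(\xi)R_p\lambda(\beta)v_p]_{r_p}=[\eta v_p]_{r_p}\quad\text{at all contacts }p .
\end{equation}
\end{lem}

\begin{proof}
The map $Q$ of $L$ is surjective. For the diagonal blocks this is admissibility. For the other blocks it holds because three extreme points are affinely independent.

Consider $\mathbf L=L+\varepsilon\beta+\varepsilon^2D$, where $D$ is a Hermitian pencil over $C^*(G)$. Forming Schur complements with respect to $\ker L(p)$ gives
\begin{align*}
\mathbf v_p&=v_p-\varepsilon R_p\beta v_p+O(\varepsilon^2),\\
\mathbf s_p&=s_p+\varepsilon v_p^*\beta v_p+\varepsilon^2\,v_p^*(D-\beta R_p\beta)v_p+O(\varepsilon^3).
\end{align*}
The first two terms of $\mathbf s_p$ have zero jets. So $\varepsilon^{-2}[\mathbf s_p]_{2r_p-1}$ is analytic in $(\varepsilon,D)$, and at $\varepsilon=0$ it equals $QD$ plus a constant. Restrict $D$ to the range of a right inverse of $Q$. For small $\varepsilon,\kappa>0$, the implicit function theorem yields a uniformly bounded $D=D(\varepsilon,\kappa)$ with
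\[
[\mathbf s_p]_{2r_p-1}=[\kappa\varepsilon^2t^{2r_p-2}I]_{2r_p-1}\quad\text{for all }p .
\]

We claim that $\mathbf L$ is positive once $\varepsilon$ is small in terms of $\kappa$. Near a shared contact, $\mathbf s_p=s_p+\kappa\varepsilon^2+O(\varepsilon|e-p|)$, and $s_p\ge c|e-p|$ on $E$. Near any other contact $v_p^*\beta v_p$ vanishes identically, so
\[
\mathbf s_p=\begin{cases}s_p+\varepsilon^2\big(\kappa+O(|e-p|)\big),&r_p=1,\\ s_p+\varepsilon^2\big(\kappa t^{2r_p-2}+O(|t|^{2r_p-1}+|s_p|)\big),&r_p\ge2.\end{cases}
\]
In each case $\mathbf s_p\ge0$ on a neighbourhood of $p$ in $E$ that does not depend on $\varepsilon$. On the rest of $E$ the pencil $L$ is uniformly positive definite. This proves the claim.

Choose such an $\varepsilon\le\kappa$, and let $\Phi_\kappa$ be a splitting of $\mathbf L$. We omit $\lambda$ from the notation. Since $0\le\Phi_\kappa(\xi)\le\mathbf L$, we have $\|\Phi_\kappa(\xi)\mathbf v_p\|^2\le c\|\mathbf s_p\|$ on $E$. By \eqref{jet}, $[\Phi_\kappa(\xi)\mathbf v_p]_{r_p}=O(\varepsilon\sqrt\kappa)$. That is,
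\[
[\Phi_\kappa(\xi)R_p\beta v_p]_{r_p}=[\varepsilon^{-1}\Phi_\kappa(\xi)v_p]_{r_p}+O(\sqrt\kappa).
\]
Let $\Phi$ be a point-weak$^*$ cluster point as $\kappa\to0$. As $\eta$ runs over all operator pencils, the families $([\eta v_p]_{r_p},[v_p^*\eta]_{r_p})_p$ form a space $\mathcal W\otimes\cB(\mathcal L)$ with $\dim\mathcal W<\infty$. This space is weak$^*$ closed. So \eqref{first} and its adjoint hold with a common $\eta$, which we replace by its Hermitian part.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{euler}}]
Let $A,B$ be compatible, of sizes $m,n$. We define three spaces of $m\times n$ pencils $\theta$. The space $\mathcal V_A$ consists of those whose columns lie in $\ker J_A$, and $\mathcal V_B$ of those for which the columns of $\theta^*$ lie in $\ker J_B$. The space $\mathcal V$ consists of those for which $\theta(p)\ker B(p)\perp\ker A(p)$ at every shared contact. Put
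\[
H^0(A,B)=\mathcal V_A\cap\mathcal V_B,\qquad H^1(A,B)=\mathcal V/(\mathcal V_A+\mathcal V_B).
\]
Counting dimensions gives
\begin{equation}\label{count}
\dim H^1(A,B)-\dim H^0(A,B)\ge\chi(A,B).
\end{equation}
We show that neither of the following can occur for pairwise compatible pencils:
\begin{itemize}
\item[(a)] $\dim H^1(A_0,A_1)\ge2$;
\item[(b)] $H^1(A_0,A_1)\ne0$, $H^1(A_0,A_2)\ne0$ and $H^0(A_1,A_2)=0$.
\end{itemize}

Let $b_1$ and $b_2$ be positive generators of $C^*(\mathbb Z_2)$ and $C^*(\mathbb Z_3)$. In case (a), take $L=A_0\oplus A_1$ and $\beta_{01}=\theta_1\otimes1+\theta_2\otimes(b_1+ib_2)$, where $\theta_1,\theta_2$ have independent classes in $H^1$. In case (b), take $L=A_0\oplus A_1\oplus A_2$, $\beta_{12}=0$ and $\beta_{0j}=\theta_j\otimes b_j$, where $\theta_j$ has a nonzero class in $H^1(A_0,A_j)$. Apply Lemma \ref{deformation}, and fix $0\le\xi\le1$.

We have $0\le\Phi(\xi)\le L\otimes I$. Slicing with vector states and using purity, we obtain $\Phi_{ii}(\xi)=A_i\otimes\vartheta_i(\xi)$, where $\vartheta_i:\ell^\infty(G)\to\cB(\mathcal L)$ is positive, unital and $\rho$-equivariant. By \eqref{jet}, the off-diagonal blocks of $\Phi(\xi)$ lie in $H^0\otimes\cB(\mathcal L)$. So $\Phi_{12}(\xi)=0$ in case (b).

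For $\{i,j\}=\{0,1\}$ or $\{0,2\}$, the $(i,j)$ block of the left side of \eqref{first} therefore involves only $\Phi_{ii}(\xi)$. By the second identity in \eqref{schur}, it equals the jet of $\vartheta_i(\xi)\beta_{ij}v_p^{A_j}$. Using the blocks $(0,j)$ and $(j,0)$, we get
\[
\eta_{0j}-\vartheta_0(\xi)\beta_{0j}\in\mathcal V_{A_j}\otimes\cB(\mathcal L),\qquad
\eta_{0j}-\beta_{0j}\vartheta_j(\xi)\in\mathcal V_{A_0}\otimes\cB(\mathcal L).
\]
Hence $\vartheta_0(\xi)\beta_{0j}=\beta_{0j}\vartheta_j(\xi)$ in $H^1\otimes\cB(\mathcal L)$.

In case (a), this says that $\vartheta_0(\xi)=\vartheta_1(\xi)$ commutes with $b_1+ib_2$. In case (b), $\vartheta_0(\xi)b_j^2=b_j\vartheta_j(\xi)b_j$ is self-adjoint for $j=1,2$. Either way the self-adjoint operator $\vartheta_0(\xi)$ commutes with $\lambda(G)$. Then $\xi\mapsto\langle\vartheta_0(\xi)\delta_1,\delta_1\rangle$ is an invariant mean on $G$, which is impossible.

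Part (1) follows from \eqref{count} and the exclusion of (a). In the situation of (2), the same facts give $H^1(A_0,A_j)\ne0$ and $H^0(A_0,A_j)=0$ for $j=1,2$. Excluding (b) gives $H^0(A_1,A_2)\ne0$, and then $H^1(A_1,A_2)\ne0$ by \eqref{count}. This is case (b) with $A_0$ and $A_1$ interchanged.
\end{proof}

\section{Dilation of a pure pencil}\label{dilation}

In this section we enlarge a pure pencil by one row and one column while gaining two contacts. The lifting property is not assumed.

Let $\Gamma$ be the closure of the union of the open arcs of $\partial K$ contained in $E$. Let $\Gamma_0$ be the set of points of these open arcs at which $\partial K$ is twice differentiable with positive curvature. ``Almost every'' refers to arc length. For $z\in\Gamma_0$, let $\ell_z\in\cS_+$ define the tangent line. Then $\ell_z(e)\asymp|e-z|^2$ on $\partial K$.

Let $A$ be a real admissible pencil of size $m$ with $\tau(A)=2m-1$. Then $\ker J$ is spanned by the columns of $A$ and one further real column $\beta$. Put $\phi_p=v_p^*\beta$ and $g=\beta^*A^{-1}\beta$, using the generalized inverse where $A$ is singular. By \eqref{schur}, near a contact $p$ we have
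\begin{equation}\label{g}
g=\beta^*R_p\beta+\phi_p^*s_p^{-1}\phi_p ,
\end{equation}
where the last term is read as $0$ at $p$. Since $\phi_p(p)=0$, the function $g|_E$ is continuous at every transversal contact. Another choice of $\beta$ changes $g$ only by a positive factor and an affine summand.

\begin{defn}\label{extendable}
Such a pencil $A$ is \emph{extendable} if
\begin{enumerate}
\item contacts with $r_p>1$ lie in $\Gamma_0$, and contacts with $k_p>1$ are transversal;
\item when $k_p=1$, the function $\phi_p$ vanishes to order exactly $r_p$ along the arc $s_p=0$;
\item $g$ is bounded on $E$.
\end{enumerate}
\end{defn}

For example, $\ell_x$ is extendable for every $x\in\Gamma_0$. When $k_p=1$ we always have $\phi_p=O(|t|^{r_p}+|s_p|)$. Therefore
\begin{equation}\label{unbounded}
\text{if $k_p=1$ and $g|_E$ is unbounded near $p$, then $p$ has order at least $r_p+1$.}
\end{equation}

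Let $A$ be extendable, and let $z\in\Gamma_0$ not be a contact. There is a least affine function $\gamma_z$ with $\gamma_z\ge g$ on $E$ and $\gamma_z(z)=g(z)$. Indeed, subtracting columns of $A$, we may arrange that $\beta(z)=0$, and then $\gamma_z=c\,\ell_z$ with $c=\sup g/\ell_z\in(0,\infty)$. Let $\bar g$ be the upper semicontinuous envelope of $g|_E$, and set
\[
A^z=\begin{pmatrix}A&\beta\\ \beta^*&\gamma_z\end{pmatrix},\qquad T_z=\{p\in E:\gamma_z(p)=\bar g(p)\}.
\]
The pencil $A^z$ is positive, and $\det A^z=(\gamma_z-g)\det A$. If $|T_z|\le2$, we write $T_z=\{z,e(z)\}$, allowing $e(z)=z$.

\begin{thm}\label{step}
\begin{enumerate}
\item $A^z$ is pure.
\item If $p\in\Gamma_0$ is a contact of $A$, then $k_p(A^z)=k_p(A)=1$.
\item If $|T_z|\le2$, then $A^z$ is admissible with $\tau(A^z)=2m+1$. Its numbers $k_pr_p$ arise from those of $A$ by adding one at $z$ and one at $e(z)$.
\end{enumerate}
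\end{thm}

\begin{proof}
Normalize $\beta(z)=0$. At each contact $p$ of $A$, put $\psi_p=\gamma_z-\beta^*R_p\beta$. The kernel at $p$ grows exactly when $\psi_p(p)=0$.

(1) In the interior of $K$ the function $\gamma_z-g$ is concave and nonnegative. If it vanished at one point, it would vanish identically. Then $A^z$ would have a constant kernel vector, and $\beta$ would be a combination of the columns of $A$. So $A^z$ is invertible in the interior.

Let $0\le A'\le A^z$. Its diagonal blocks have the form $aA$ and $d\gamma_z$. Its off-diagonal column vanishes at $z$ and lies in $\ker J$ by \eqref{jet}, so it equals $b\beta$. Minimality of $\gamma_z$ gives $|b|^2\le ad$ and $|1-b|^2\le(1-a)(1-d)$. By the Cauchy--Schwarz inequality, $a=b=d$.

(2) A smooth function that is nonnegative on $\Gamma$ and vanishes at $p\in\Gamma_0$ is $O(|e-p|^2)$ on $\Gamma$. So $A$ is not transversal at $p$, and $k_p(A)=1$. If $\psi_p(p)=0$, then by \eqref{g} we also get $\phi_p^2/s_p\le\psi_p=O(t^2)$ on $\Gamma$. If $r_p=1$, however, then $|\phi_p|\asymp|t|$ and $s_p=O(t^2)$. If $r_p\ge2$, then $|\phi_p|\asymp|t|^{r_p}$ and $s_p=o(t^{2r_p-2})$ along a sequence. Both cases are contradictory.

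(3) Consider first a contact $p$ of $A$ with $k_p=1$ and $\psi_p(p)>0$. The data of $A^z$ at $p$ are
\[
s_p^z=s_p-\phi_p^2/\psi_p,\qquad v_p^z=(v_p-wR_p\beta,\ w),\qquad w=-\phi_p/\psi_p .
\]
Thus $p$ still has order at least $r_p$. On the new arc $s_p^z=0$ we have $s_p=O(t^{2r_p})$, and $w$ vanishes to order exactly $r_p$.

There are four possibilities for $p=e(z)$.
\begin{itemize}
\item[(a)] $p\ne z$ is not a contact of $A$. Then it is a new contact with $k_p=1$.
\item[(b)] $p=z$. Then $\sup g/\ell_z$ is approached as $e\to z$, so $z$ has order at least $2$, and we mark it $2$. The arc of $A^z$ at $z$ has the same nonzero curvature as $\Gamma$.
\item[(c)] $p$ is a contact of $A$ and $\psi_p(p)=0$. Then $k_p$ grows by one, and $r_p=1$ by (2).
\item[(d)] $p$ is a contact of $A$ and $\psi_p(p)>0$. Then $g|_E$ is discontinuous at $p$, so $k_p=1$, and $\phi_p^2/s_p\to\psi_p(p)$ along a sequence. Along it $s_p=O(t^{2r_p})$ and $s_p^z=o(t^{2r_p})$. We raise the mark to $r_p+1$.
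\end{itemize}

To prove that $Q$ is surjective, we choose the blocks of $\left(\begin{smallmatrix}A'&\sigma\\ \sigma^*&\gamma'\end{smallmatrix}\right)$ one after another. Below, $r_p$ denotes the old mark.

First, the coefficients of order less than $r_p$ at the old contacts, taken on the old kernels, depend only on $A'$. They can be prescribed because $Q_A$ is surjective.

Next, $\sigma$ contributes $2w\operatorname{Re}(v_p^*\sigma)+O(t^{2r_p})$. Since $J_A$ is surjective, we can prescribe the coefficients of orders $r_p,\dots,2r_p-1$ wherever they are needed. In case (c) we prescribe instead the entries between the old kernel and the new kernel vector.

The remaining data are controlled by $\gamma'$, which does not affect the earlier ones. In cases (a), (c) and (d) they are adjusted through the two values $\gamma'(z)$ and $\gamma'(e(z))$. In case (b) they are adjusted through $[\gamma']_3$, which is arbitrary because the arc is curved.

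For $J$, the first $m$ entries of a column prescribe the old coefficients, and its last entry then prescribes the two new ones.
\end{proof}

We also need to know what happens for a typical $z$. Call $z$ \emph{terminal} for $A$ if $T_z\cap\Gamma$ has positive length. Call an irreducible real algebraic curve \emph{exceptional} if it meets $\Gamma$ in a set of positive length. Distinct irreducible curves have finite intersection, so there are only countably many exceptional curves. If such a curve $C$ misses the interior of $K$, let $K_C$ be the closure of the component of $\R\mathbb P^2\setminus C$ containing that interior. Let $\mathcal K$ be the countable family consisting of $K$ and those $K_C$ which are convex bodies in some affine chart.

Let $P\subset E$ be finite. We say that $A$ is \emph{$P$-transversal} if, for each $p\in P$ and each $K'\in\mathcal K$ on which $A$ is positive, there is $c>0$ with
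\[
\det A(e)\ge c|e-p|^{k_p}\quad\text{for all $e\in\partial K'$ near $p$}.
\]
In that case \eqref{g} shows that $g$ is continuous at $p$ along $\partial K'$.

\begin{lem}\label{generic}
Let $A$ be extendable and $P$-transversal. For almost every $z\in\Gamma_0$, either $z$ is terminal, or $|T_z|\le2$ and $A^z$ is $P$-transversal.
\end{lem}

\begin{proof}
Fix $\beta$. The function $\gamma_z-\gamma_{z'}$ is nonpositive on $T_z$ and nonnegative on $T_{z'}$. So distinct sets $T_z$ have convex hulls with disjoint interiors, and only countably many of them have three or more points. After discarding those which are null in $\Gamma$, we may assume that $|T_z|\le2$ and $z\notin P$.

Fix $p\in P$ and $K'\in\mathcal K$, and suppose that $A^z$ is positive on $K'$. If $e(z)\ne p$, then $\gamma_z(p)>g(p)$ and the estimate passes to $A^z$. If $e(z)=p$, then $k_p$ grows by one, and we need $\gamma_z-g\ge c|e-p|$ on $\partial K'$ near $p$.

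Order the points $z$ with these two properties along $\partial K\setminus\{p\}$. All but at most two of them lie between two others, say $z'<z<z''$. On $K'$ we have
\[
\gamma_z-g\ge\max\{\gamma_z-\gamma_{z'},\ \gamma_z-\gamma_{z''}\}.
\]
Both affine functions on the right vanish at $p$ and are negative at $z$. They are positive at $z'$ and $z''$, respectively. Near $p$, the set $\partial K'$ lies in a closed half-plane bounded by a line through $p$, and it avoids the open sector $z'pz''$. On that region the maximum is at least $c|e-p|$. Thus only countably many further points $z$ have to be discarded.
\end{proof}

\section{The lifting property of the operator system generated by a normal operator}\label{classification}

In this section we combine Theorems \ref{euler} and \ref{step} to obtain the classification.

\begin{thm}\label{main}
Let $N$ be a normal operator such that $K=\overline{W(N)}$ has nonempty interior. The following are equivalent.
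\begin{enumerate}
\item $\OS(N)$ has the lifting property.
\item $K$ is of conic, cubic or L\"owner type.
\end{enumerate}
\end{thm}

Theorem \ref{sufficiency} gives (2)$\Rightarrow$(1). The converse takes several lemmas, and all of them assume (1).

\begin{lem}\label{edges}
The edges of $K$ have at most four endpoints altogether.
\end{lem}

\begin{proof}
A common endpoint of two edges is isolated in $E$. So the affine functions defining two edges are compatible, with $\chi=1$ if the edges are disjoint and $\chi=0$ otherwise. By Theorem \ref{euler}(2), no edge is disjoint from two others. Hence there are at most four edges. If there are four, they bound a quadrilateral, and if there are three, they are consecutive.
\end{proof}

If $K$ is a polygon, it is therefore a triangle or a quadrilateral, and so it is of conic type. From now on $K$ is not a polygon. Then $\Gamma$ is all of $\partial K$ or a nonempty finite union of closed arcs, and $E\setminus\Gamma$ consists of endpoints of edges.

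\begin{lem}\label{threepoints}
Let $p_1,p_2,p_3\in E$ be distinct. There are only finitely many $x$ such that some circumscribed conic has exactly the four contacts $p_1,p_2,p_3,x$.
\end{lem}

\begin{proof}
If such a conic is not transversal at $p_i$, it is tangent there to one of the two one-sided tangents of $\partial K$. The quadratic forms vanishing at $p_1,p_2,p_3$ with this tangency form a plane, and those which are nonnegative on $E$ form a convex cone in it. If an interior element of the cone vanished at $x$, the whole plane would, contrary to B\'ezout's theorem. So all but finitely many of our conics are transversal at $p_1,p_2,p_3$. Three transversal ones with distinct fourth contacts would have $\chi=1$ for each pair, contrary to Theorem \ref{euler}(2).
\end{proof}

Let $x\ne y$ be relative interior points of $\Gamma$ at which $\partial K$ is twice differentiable. Let $\ell_x,\ell_y\in\cS_+$ define the tangents, and let $\sigma$ define the line $xy$. Call the pair $\{x,y\}$ \emph{degenerate} if, for some $c_0\ge0$, the form $q_0=\ell_x\ell_y-c_0\sigma^2$ is positive on $\partial K\setminus\{x,y\}$ and $\liminf q_0/\sigma^2=0$ at both $x$ and $y$.

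\begin{lem}\label{degenerate}
No two degenerate pairs are disjoint. In particular, almost every point of $\Gamma$ lies in $\Gamma_0$.
\end{lem}

\begin{proof}
Given a degenerate pair, we construct a circumscribed conic with exactly four contacts, all close to $x$ or $y$. Two disjoint pairs would then give $\chi=4$, contrary to Theorem \ref{euler}(1). Any two points of zero curvature form a degenerate pair with $c_0=0$. So the second assertion follows, because a convex curve is twice differentiable almost everywhere.

For small $\eta>0$ and $a,a',b,b'\in[-\eta,\eta]$, consider
\[
q=q_0-\eta\sigma^2+\ell_y(a\ell_y+a'\sigma)+\ell_x(b\ell_x+b'\sigma).
\]
This form has signature $(1,2)$. Near $x$, parametrize $\Gamma$ by $t=\sigma/\ell_y\in[-\delta,\delta]$, and write $\ell_x/\ell_y=h(t)=O(t^2)$. Then $q/\ell_y^2=F(t)+a+a't$, where
\[
F=h-(c_0+\eta)t^2+h(bh+b't).
\]
If $\delta<1$ is small, then $-F(t)\le\eta|t|$ for all $\eta$. Moreover $F(0)=F'(0)=0$, and $F$ takes negative values because the pair is degenerate. So the convex envelope of $F$ is negative at $0$. Near $0$ it is an affine function $-a-a't$, which touches $F$ at points $t_-<0<t_+$. From $a>0$ and $a+a't_\pm\le\eta|t_\pm|$ we get $|a|,|a'|\le\eta$.

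This defines a continuous map $(b,b')\mapsto(a,a')$ of $[-\eta,\eta]^2$ to itself. The same construction at $y$ gives a map $(a,a')\mapsto(b,b')$. By Brouwer's theorem the composition has a fixed point. The corresponding $q$ is nonnegative on both small arcs, with at least two zeros on each. For small $\eta$ it is positive on the rest of $\partial K$. Different values of $\eta$ give different circumscribed conics, so by Lemma \ref{conics} one of them has exactly four contacts.
\end{proof}

\begin{lem}\label{finiteset}
Every finite subset of $E$ lies in a finite set $P\subset E$ with the following property. No admissible pencil $B$ of size $n$, transversal at its contacts in $P$, satisfies either of these conditions:
\begin{enumerate}
\item $\tau(B)=2n$, and $B$ has at most one contact in $P$, with $k_p\le n-1$;
\item $\tau(B)=2n-1$, $n\ge3$, and $B$ has at most two contacts in $P$, with $k_p\le n-2$ at one and $k_p\le1$ at the other.
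\end{enumerate}
\end{lem}

\begin{proof}
Suppose not. Start from the given set $P_1$. Choose an offending pencil $B_j$ for $P_j$, and add its contacts to form $P_{j+1}$. Let $S_j$ be the set of contacts of $B_j$ in $P_j$, so that $|S_j|\le2$. Along a subsequence, all $B_j$ satisfy the same condition, and $S_i\cap S_j$ is a fixed set $S$ for $i\neq j$.

The sets $S_j\setminus S$ are pairwise disjoint. Hence we can select three of the pencils so that $S_j\setminus S$ avoids all contacts of those selected earlier. Any two of the three share exactly the contacts in $S$, so they are compatible. For sizes $m,n$, we obtain in the two cases
\[
\chi\ge mn-(m-1)(n-1)\ge1,\qquad \chi\ge mn-m-n-(m-2)(n-2)-1\ge1 .
\]
This contradicts Theorem \ref{euler}(2).
\end{proof}

Fix such a set $P$. If $\Gamma$ lies on an irreducible cubic with a singular point in $E$, we include that point in $P$. For distinct $x,y\in\Gamma_0$, put $A_{xy}=(\ell_x)^y$. This is the circumscribed conic $c\,\ell_x\ell_y=\sigma^2$ with $c$ minimal, so it is symmetric in $x$ and $y$.

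\begin{lem}\label{start}
For almost every $x$ and almost every $y$, either $y$ is terminal for $\ell_x$, or $A_{xy}$ is extendable and $P$-transversal.
\end{lem}

\begin{proof}
By Lemma \ref{generic} and Theorem \ref{step}, we may assume that $x,y\notin P$ and that $A_{xy}$ is admissible and $P$-transversal with $\tau=3$. Condition (1) of Definition \ref{extendable} is clear. Condition (2) holds because $v^*\beta$ is a nonzero cubic with three marked zeros.

If condition (3) fails, one mark can be raised, by \eqref{unbounded}. If there are three distinct contacts, this contradicts Lemma \ref{finiteset}(1). Otherwise the only contacts are $x$ and $y$. Then the pair is degenerate, or one of its points has order at least $3$. Degenerate pairs form a null set by Lemma \ref{degenerate}.

At most two circumscribed conics have order at least $3$ at a given $x$. To see this, write $\Gamma$ and two such conics as graphs $h,h_1,h_2$ over the tangent line. On a given side of $x$, B\'ezout's theorem gives, say, $h_1-h_2\ge ct^4$. Then $h-h_2\ge ct^4$ on that side, so each side serves at most one conic.

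Consider the pairs for which $A_{xy}$ has at most four contacts and order at least $3$ at $x$. They form a Borel set whose sections over each $x$ are finite. By Fubini's theorem this set and its transpose are null.
\end{proof}

Let $o\in P$. A \emph{Kraus pencil} with apex $o$ is a real, admissible, $P$-transversal pencil $A$ of size $m\ge2$, with all marks equal to $1$, whose contacts are as follows. One is $o$, with $k_o=m-1$. The others are points $x_1,\dots,x_m\in\Gamma_0\setminus P$, and $\ker A(x_j)$ is spanned by the $j$th basis vector $\delta_j$. Let $\lambda_j$ be an affine function defining the line $ox_j$. Note that $\lambda_j\delta_j\in\ker J$.

\begin{lem}\label{krausstep}
A Kraus pencil $A$ is extendable. For almost every $z$, either $z$ is terminal or $A^z$ is congruent to a Kraus pencil with the same apex.
\end{lem}

\begin{proof}
Modulo the columns of $A$ we have $\lambda_j\delta_j=c_j\beta$. So along each arc $s_{x_i}=0$, the kernel vector $v$ satisfies $\lambda_jv_j=c_j\phi_{x_i}$. For $i=j$ this shows that $c_j\ne0$ and that $\phi_{x_j}$ has a simple zero.

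Take a projective chart in which $\lambda_j=t-t_j$. On each arc, $v$ is a nonvanishing multiple of the vector $\big(c_j\prod_{i\ne j}(t-t_i)\big)_j$, whose entries are a basis of the polynomials of degree less than $m$. Hence the columns vanishing at $o$ produce all polynomials of degree at most $m$, and the pencils vanishing at $o$ produce all those of degree at most $2m-1$. So $J$ and $Q$ would remain surjective if one mark $r_{x_j}$ were raised to $2$. Lemma \ref{finiteset}(1) forbids this. By \eqref{unbounded}, $g$ is bounded, and $A$ is extendable.

For almost every nonterminal $z$, the pencil $A^z$ is admissible and $P$-transversal. If $e(z)\ne o$, it contradicts Lemma \ref{finiteset}(2). So $e(z)=o$, the kernel at $o$ grows, and the normalization $\beta(z)=0$ makes $A^z$ a Kraus pencil.
\end{proof}

\begin{lem}\label{terminal}
Let $A$ be $\ell_x$, an extendable $A_{xy}$, or a Kraus pencil, and let $z$ be terminal for $A$. Then the set on which $A^z$ is positive equals $K_C\in\mathcal K$ for an exceptional curve $C$, whose degree is at most the size of $A^z$. Moreover:
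\begin{enumerate}
\item $\partial K_C\subset C$, and every singular point of $C$ on $\partial K_C$ is a contact of $A$;
\item if $A$ is a Kraus pencil, then $A^z(o)$ has rank one.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K'$ be this set. The form $\det A^z$ has infinitely many zeros in $E$, so it is not a product of linear forms. Hence the cone over $K'$ is pointed, and $\partial K'$ is a closed convex curve in some chart.

Suppose that $\dim\ker A^z(e)\ge2$ at a point $e\in\partial K'$. Then the kernel contains a vector $(v,0)\neq0$, and $v$ is orthogonal to the value at $e$ of every element of $\ker J$. This forces $e$ to be a contact of $A$. For $\ell_x$ this is clear, and for $A_{xy}$ the point $e$ is a zero of the cubic $v^*\beta$. For a Kraus pencil and $e\ne o$, the equations $v_j\lambda_j(e)=0$ give $v\in\C\delta_j$ for some $j$. Then $\lambda_j(e)=A_{jj}(e)=0$, so $e=x_j$.

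By Theorem \ref{step}(2), at most one such point $e$ exists. At all other points of $\partial K'$, the form $\det A^z$ has nonzero differential. These points form a connected analytic curve, so $\partial K'$ lies on a single irreducible component $C$ of $\det A^z=0$. This proves everything except (2).

A Kraus pencil $A$ is $P$-transversal and positive on $K_C$. So along $\partial K_C$ we have $\gamma_z=g$ in a punctured neighbourhood of $o$, and $g$ is continuous at $o$. Thus $\gamma_z(o)=g(o)$, which is (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We use only pairs $x,y\in\Gamma_0\setminus P$ which satisfy Lemma \ref{start} and for which $x$ lies on at most one exceptional curve. There are three cases.

\underline{Case I}: $\Gamma$ lies on a circumscribed conic $C$. Suppose that $p\in E\setminus C$. Let $p_1,p_2$ be the nearest points of $E\cap C$ on either side of $p$. Let $\ell$ be an affine function which vanishes at $p_1,p_2$ and is negative at $p$. For $x\in\Gamma_0$, represent $C$ by a positive pencil $\left(\begin{smallmatrix}\ell_x&\sigma\\ \sigma&\gamma\end{smallmatrix}\right)$. Replace $\gamma$ by $\gamma+c\ell$, with $c>0$ as large as positivity allows.

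The resulting conic differs from $C$. It passes through $x,p_1,p_2$ and one of the finitely many extreme points between $p_1$ and $p_2$. By Lemma \ref{conics}, it has exactly four contacts for all but countably many $x$. This contradicts Lemma \ref{threepoints}. So $E\subset C$, and $K$ is of conic type by Lemma \ref{edges}.

In the remaining cases, $\Gamma$ lies on no circumscribed conic.

\underline{Case II}: for some pair, $y$ is not terminal and $A_{xy}$ has a contact $o\in P$. Then $A_2=A_{xy}$ is a Kraus pencil. Using Lemma \ref{krausstep}, form $A_m=(A_{m-1})^{x_m}$ with $x_3,x_4,\dots$ dense in $\Gamma$, stopping if some $x_m$ is terminal. If $x$ lies on an exceptional curve that does not contain $\Gamma$, we choose $x_3$ off that curve. If the process stops, the curve of Lemma \ref{terminal} contains both $x$ and $x_3$. It therefore contains $\Gamma$, and the last pencil is singular on all of $\Gamma$.

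Send the tangent of the conic $A_2$ at $o$ to infinity, with $o$ in the vertical direction. Then $K$ becomes the closed epigraph of a convex function $f$. Its domain is bounded by transversality, and we take it to be $(-1,1)$. Each $A_m(o)$ has rank one. By taking a Schur complement, $A_m(t,s)\ge0$ is equivalent, for $|t|<1$, to
\[
s\ge f_m(t)=a_m(t)+b_m(t)^*D_m(t)^{-1}b_m(t),
\]
where $a_m,b_m,D_m$ are affine and $D_m>0$. Each $f_m$ is operator convex, and $f_m\le f_{m+1}\le f$. Let $\widetilde f$ be the limit, or the last term if the process stops. Then $\widetilde f$ is operator convex, $\widetilde f\le f$, and equality holds along $\Gamma$.

It remains to show that every edge contains $o$, since then $f=\widetilde f$ and $K$ is of L\"owner type. Suppose that some edge misses $o$. For a point $z\in\Gamma_0$ with abscissa $t_z$, write $\ell_z=s-L(t)$ and put
\[
F=\frac{(t-t_z)^2}{\ell_z}\ \text{ on }E\setminus\{o,z\},\qquad \widetilde F(t)=\frac{(t-t_z)^2}{\widetilde f(t)-L(t)} .
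\]
Then $F\le\widetilde F$, with equality on $\Gamma$. For any affine function $\gamma(t)\ge F$, the pencil
\[
\begin{pmatrix}\ell_z&t-t_z\\ t-t_z&\gamma(t)\end{pmatrix}
\]
is a circumscribed conic through $z$ and $o$. By \eqref{kraus}, $\widetilde F$ is a harmonic mean of positive affine functions, so it is concave and analytic. It is not affine, because $\Gamma$ lies on no circumscribed conic. Hence it is strictly concave.

View $F$ as a function of $t$. Over our edge, its concave envelope is part of a chord $\gamma$ whose ends lie in the closure of the graph of $F$. Between its ends this chord lies strictly below $\widetilde F$, so it passes over no point of $\Gamma$. Its ends therefore correspond to two endpoints of edges. We obtain a circumscribed conic through $z$, $o$ and these two endpoints. Every circumscribed conic meets the analytic graph of $\widetilde f$ in a countable set. So by Lemma \ref{conics}, our conic has exactly four contacts for all but countably many $z$. This contradicts Lemma \ref{threepoints}.

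\underline{Case III}: for every pair, either $y$ is terminal or $A_{xy}$ has no contact in $P$. In the latter event almost every $z$ is terminal for $A_{xy}$, by Lemma \ref{generic}, Theorem \ref{step} and Lemma \ref{finiteset}(2). So by Lemma \ref{terminal}, $x$ and $y$ always lie on a common exceptional curve $C$ of degree at most $3$. Fixing $x$ shows that $\Gamma\subset C$.

Since we are not in Case I, $C$ is a cubic. Hence $y$ is never terminal, and every $A_{xy}$ under consideration is positive on $K_C$. By Lemma \ref{terminal}(1) and the choice of $P$, the curve $O=\partial K_C$ contains no singular point of $C$. There is none elsewhere either, since a line through it and an interior point of $K_C$ would meet $C$ four times. Thus $O$ is the oval of a nonsingular cubic.

For distinct $x,y\in O$, the function $\sigma^2/(\ell_x\ell_y)$ extends continuously to $O$, and it depends continuously on $x$ and $y$. If it attains its maximum $c$ at $e$, then the conic $c\,\ell_x\ell_y=\sigma^2$ cuts out the divisor $2(x+y+e)$ on $C$. By B\'ezout's theorem $e$ is unique, and so it depends continuously on $(x,y)$. In the group law of $C$, the sum $x+y+e$ is a point of order at most two. By connectedness it is a constant $\zeta$.

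If $A_{xy}$ is positive on $K_C$, then it is this conic, and $e$ is one of its contacts. Taking limits, we get $\zeta-x-y\in E$ for all $x,y\in\Gamma$. The oval is a coset of a circle group. So whenever $\Gamma$ contains an arc, it contains an arc of twice the invariant length, or all of $O$. Hence $\Gamma=O$, and $K$ is of cubic type.
\end{proof}

We can now compute the order of positivity for every normal operator.

\begin{cor}\label{order}
We have
\[
\nu(N)=\begin{cases}2,&\text{if $K$ is of conic type and not a triangle},\\ 3,&\text{if $K$ is of cubic type},\\ 1+|\supp\mu|,&\text{if $K$ is of L\"owner type},\\ \infty,&\text{otherwise}.\end{cases}
\]
In particular, $\nu(N)\le2$ if and only if $K$ is of conic type.
\end{cor}

\begin{proof}
In view of Theorems \ref{known}(2), \ref{sufficiency} and \ref{main}, we only need a pure pencil of size $3$ for cubic type. There the marks of a circumscribed conic add up to at most $3$, by B\'ezout's theorem. So $A_{xy}$ is extendable by \eqref{unbounded}, and Theorem \ref{step}(1) applies. For the last assertion, if $\mu=c\delta_\lambda$ with $c>0$, then $E$ consists of an arc and at most one further point of the conic $s(w-\lambda t)=ct^2$.
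\end{proof}

\section{Unital contractive maps on the operator system generated by a normal operator}\label{sec-contractive}

Contractivity lies between positivity and $2$-positivity. Unlike these, it is not invariant under projective transformations, so the answer in this section involves the affine geometry of $K$.

\begin{thm}\label{contractive}
The following are equivalent.
\begin{enumerate}
\item Every unital contractive map from $\OS(N)$ to any $\cB(\mathcal H)$ is completely positive.
\item $K$ is of conic type with respect to an ellipse or a parabola, and any two disjoint edges of $K$ are parallel.
\end{enumerate}
\end{thm}

We first express contractivity in terms of pencils. Call a positive pencil $B$ of size $2$ \emph{elliptic} if the quadratic part of $\det B$ is negative semidefinite.

\begin{lem}\label{elliptic}
A unital self-adjoint map $\varphi$ on $\cS$ is contractive if and only if $\varphi_2(B)\ge0$ for all elliptic $B$.
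\end{lem}

\begin{proof}
Contractivity means that $\varphi_2$ is positive on the pencils $\left(\begin{smallmatrix}1&h\\ \bar h&1\end{smallmatrix}\right)$ with $\|h\|\le1$, and these are elliptic.

Conversely, let $B=B_0+xB_1+yB_2$ be elliptic. The real span of $B_1,B_2$ contains no definite matrix, so both are trace orthogonal to some nonzero $M\ge0$. After a small perturbation of $M$ and $B$, we may assume that $M$ is invertible and that $B$ is positive definite on $K$. Conjugation by $M^{1/2}$ makes $B_1,B_2$ traceless, and a unitary conjugation then makes their diagonals zero. A diagonal congruence brings $B$ to the form above.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{contractive}}]
Both conditions hold for triangles, so we exclude them. Unital contractive maps are self-adjoint. By Lemmas \ref{separation} and \ref{elliptic} and Corollary \ref{order}, condition (1) says that $K$ is of conic type and that every pure pencil of size $2$ is elliptic. So let $E$ lie on a conic $C$, defined by a form $q_C$ which is nonnegative on $K$. For a quadrilateral we may take $C$ to be an ellipse.

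\textbf{(1)$\Rightarrow$(2):} By Lemma \ref{conics}, $C$ is pure, so it is not a hyperbola. Let $\ell,\ell'\in\cS_+$ define disjoint edges. Their lines meet at a point where $q_C<0$. So for small $\varepsilon>0$ the form $\ell\ell'+\varepsilon q_C$ has signature $(1,2)$, and it defines a circumscribed conic with four contacts. This conic is pure, hence elliptic. Letting $\varepsilon\to0$ shows that the edges are parallel.

\textbf{(2)$\Rightarrow$(1):} Let $q$ be the determinant of a pure pencil of size $2$. It vanishes at the points $p_1,\dots,p_4$ of Theorem \ref{sufficiency}(2). If one of them is interior to an arc of $E$, it is a double zero of $q$ on $C$, and so $q$ is a positive multiple of $q_C$.

Otherwise $E$ has four boundary points. If $E$ contains an arc, let $\ell,\ell'\in\cS_+$ define the two edges adjacent to it, which are disjoint. Then $q=a\ell\ell'+bq_C$, and evaluation on the arc and on an edge gives $a,b\ge0$. If $K$ is a quadrilateral, then in the same way $q$ is a nonnegative combination of the two products of opposite sides. In every case (2) shows that the quadratic part of $q$ is negative semidefinite.
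\end{proof}

This answers the question on normal matrices raised in \cite{DDM}.

\begin{cor}
Let $N$ be a normal matrix. Every unital contractive map on $\OS(N)$ is completely positive if and only if $W(N)$ is a point, a segment, a triangle or a parallelogram. For $N=\operatorname{diag}(\lambda,-1,i,-i)$ with $\operatorname{Re}\lambda\ge0$, this holds if and only if $\lambda=1$ or $W(N)$ is a triangle.
\end{cor}

\section{Remarks and Examples}\label{remarks}

We first restate Theorem \ref{main} in the language of Smith and Ward. Write $\dot T$ for the image of $T\in\cB(\ell^2)$ in the Calkin algebra.

\begin{cor}
The set $K$ is of conic, cubic or L\"owner type if and only if the following holds: every $T\in\cB(\ell^2)$ with $W_n(\dot T)=W_n(N)$ for all $n$ has a compact perturbation $T'$ with $W_n(T')=W_n(N)$ for all $n$.
\end{cor}

\begin{proof}
If $\cS$ has the lifting property, lift the UCP map $N\mapsto\dot T$ to a UCP map $N\mapsto T'$. Then $W_n(\dot T)\subset W_n(T')\subset W_n(N)$.

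Otherwise, Theorem \ref{known}(4) gives a UCP map $N\mapsto\dot X$ with no UCP lift. Let $N'$ be a diagonal operator whose eigenvalues are dense in $K$, and put $T=X\oplus N'$. Then $W_n(\dot T)=W_n(N)$ for all $n$. If a perturbation $T'$ as above existed, the map $N\mapsto T'$ would be UCP, and its compression to the first summand would be a lift.
\end{proof}

\begin{eg}
The lifting property fails when $K$ is a polygon with at least five vertices. It also fails for a lens bounded by two circular arcs meeting at corners, and for the set $x^4+y^4\le1$. In particular, it fails for $N=\operatorname{diag}(1,\omega,\omega^2,\omega^3,\omega^4)$ with $\omega=e^{2\pi i/5}$.
\end{eg}

\begin{eg}
Let $K=\{(x,y):y^2\le x(1-x)(2-x),\ 0\le x\le1\}$. Every unital $3$-positive map on $\OS(N)$ is completely positive, but some unital $2$-positive map is not.
\end{eg}

\begin{eg}
Let $K$ be the convex hull of a disc and a point outside it. It is of L\"owner type with $f(t)=1-\sqrt{1-t^2}$, which is not rational. So $\OS(N)$ has the lifting property, although no finite order of positivity implies complete positivity.
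\end{eg}

\begin{rmk}
Choi and Li \cite{CL01} characterized the operators which have a unitary dilation $U$ with $\operatorname{Re}U\le b$. Theorem \ref{contractive} gives a two-sided version. Let $-1\le a<b\le1$ and $\Sigma=\{z:|z|=1,\ a\le\operatorname{Re}z\le b\}$. An operator $X$ has a unitary dilation $U$ with $a\le\operatorname{Re}U\le b$ if and only if
\[
\|\alpha I+\beta X+\gamma X^*\|\le\max_{z\in\Sigma}|\alpha+\beta z+\gamma\bar z|\qquad\text{for all }\alpha,\beta,\gamma\in\C .
\]
Necessity is clear. For sufficiency, note that $\operatorname{conv}\Sigma$ satisfies condition (2) of Theorem \ref{contractive}. So $z\mapsto X$ extends to a UCP map on $C(\Sigma)$, and its Stinespring representation supplies $U$.
\end{rmk}

\end{document}
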